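\documentclass{amsart}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Negativity of the $q$-Kibble--Slepian kernel]{On the negativity of the
$q$-analogue of the Kibble--Slepian formula in $3$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\l owski showed that the $3$ dimensional Kibble--Slepian series built of
$q$-Hermite polynomials can be negative on a set of positive measure when
$\rho_{12}=q\rho_{13}\rho_{23}$. We prove this for every $|q|<1$ without
summing or transforming the series. The reason is that a probability density
cannot have a singular covariance matrix. By a second, independent short
argument we find all pairs $\rho_{13},\rho_{23}$ for which the negativity
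occurs.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Kibble \cite{Kibble} and Slepian \cite{Slepian} writes a
multivariate Normal density as the product of its marginals times a series of
Hermite polynomials. In \cite{SzKS} Szab\l owski put the $q$-Hermite
polynomials into the $3$ dimensional version of this series and asked whether
the resulting function $f_{3D}$ is always a probability density. His main
theorem says that it is not: negative values occur for correlation
coefficients satisfying $\rho_{12}=q\rho_{13}\rho_{23}$.

The proof in \cite{SzKS} first expands $f_{3D}$ in Al-Salam--Chihara
polynomials. This takes an inverse linearization formula, the Poisson--Mehler
formula and a Carlitz type extension of the latter from \cite{SzAW}. The
expansion terminates when $\rho_{12}=q\rho_{13}\rho_{23}$, and a negative value
is then located for $\rho_{13}^{2}=\rho_{23}^{2}=0.6$ and $1/3<q<1$. The result
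is reported in the surveys \cite{SzH,SzS}, and the series with $q=0$ is summed
in every dimension in \cite{SzCh}. We know of no other proof for general $q$.

Our proof needs only the convergence of the series and the orthogonality of the
polynomials. These show that the second moments of $f_{3D}$ are the same as in
the Gaussian case. That fact was already noted in \cite[Remark 3]{SzKS}, where
it speaks in favour of $f_{3D}$ being a density. We observe that it implies the
opposite. When the correlation matrix becomes singular, the Normal distribution
collapses onto a plane, as any distribution with these moments must. For
$|q|<1$, however, $f_{3D}$ remains a continuous function, so it has to change
sign.

Section \ref{aux} contains the definitions and the one lemma we need. In
Section \ref{main} we prove Szab\l owski's theorem and state the exact range of
parameters in which its conclusion holds. Two questions are collected in
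Section \ref{open}, and the exact range is derived in Section \ref{proofs}.
Statements of \cite{SzKS} are numbered as in its arXiv version.

\section{Notation and auxiliary results}\label{aux}

We fix $q\in(-1,1)$ and set
\[
(a)_{n}=\prod_{k=0}^{n-1}(1-aq^{k}),\qquad
[n]_{q}=\frac{1-q^{n}}{1-q},\qquad
[n]_{q}!=\prod_{k=1}^{n}[k]_{q}=\frac{(q)_{n}}{(1-q)^{n}},
\]
as well as $L=2/\sqrt{1-q}$ and $S(q)=[-L,L]$. The $q$-Hermite polynomials
$H_{n}(x)=H_{n}(x|q)$ are given by $H_{-1}=0$, $H_{0}=1$ and
\begin{equation}
xH_{n}(x)=H_{n+1}(x)+[n]_{q}H_{n-1}(x). \label{rec}
\end{equation}
Their explicit form and orthogonality relation are classical
\cite[Section 13.1]{Ismail}:\footnote{The formulae we take from \cite{Ismail}
are often printed for $0<q<1$. Once they are written in the angular variables
and the powers of $1-q$ are cleared, both sides are analytic in $|q|<1$. Hence
they hold for all $-1<q<1$.}
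\begin{gather}
H_{n}(L\cos\theta)=(1-q)^{-n/2}\sum_{k=0}^{n}
\frac{(q)_{n}}{(q)_{k}(q)_{n-k}}\cos\bigl((n-2k)\theta\bigr), \label{expl}\\
\int_{S(q)}H_{m}(x)H_{n}(x)f_{N}(x)\,dx=[n]_{q}!\,\delta_{mn}. \label{ort}
\end{gather}
Here $f_{N}$ is the $q$-Normal density,
\[
f_{N}(L\cos\theta)=\frac{\sqrt{1-q}}{\pi}\,(q)_{\infty}\,
\bigl|(qe^{2i\theta})_{\infty}\bigr|^{2}\sin\theta,\qquad 0\leq\theta\leq\pi,
\]
which is positive inside $S(q)$.

Let $\boldsymbol{\rho}=(\rho_{lm})$ be a symmetric $3\times3$ matrix with unit
diagonal and with $\rho_{12},\rho_{13},\rho_{23}\in(-1,1)$. For
$\mathbf{x}=(x_{1},x_{2},x_{3})\in S(q)^{3}$ the function studied in
\cite{SzKS} is
\[
f_{3D}(\mathbf{x})=f_{N}(x_{1})f_{N}(x_{2})f_{N}(x_{3})\,
K(\mathbf{x}|\boldsymbol{\rho}),
\]
where
\begin{equation}
K(\mathbf{x}|\boldsymbol{\rho})=\sum_{i,j,k\geq0}
\frac{\rho_{13}^{i}\rho_{12}^{j}\rho_{23}^{k}}{[i]_{q}!\,[j]_{q}!\,[k]_{q}!}
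H_{i+j}(x_{1})H_{j+k}(x_{2})H_{i+k}(x_{3}). \label{K}
\end{equation}
The parameters allowed in \cite{SzKS} are those for which
\[
\Delta=\det\boldsymbol{\rho}
=(1-\rho_{13}^{2})(1-\rho_{23}^{2})-(\rho_{12}-\rho_{13}\rho_{23})^{2}
\]
is nonnegative. The matrix $\boldsymbol{\rho}$ is positive definite exactly
when $\Delta>0$.

\begin{lemma}\label{lem}
i) The series (\ref{K}) converges absolutely and uniformly in $\mathbf{x}$, and
$K$ is jointly continuous on $S(q)^{3}\times(-1,1)^{3}$.

ii) For $l,m\in\{1,2,3\}$,
\[
\int_{S(q)^{3}}f_{3D}\,d\mathbf{x}=1,\qquad
\int_{S(q)^{3}}x_{l}x_{m}f_{3D}\,d\mathbf{x}=\rho_{lm}.
\]
\end{lemma}

\begin{proof}
i) The numbers $(q)_{n}$ are positive and have a finite positive limit. So
(\ref{expl}) gives $|H_{n}|\leq C(n+1)(1-q)^{-n/2}$ on $S(q)$, with $C$
depending only on $q$. The powers of $1-q$ cancel in (\ref{K}). If
$|\rho_{12}|,|\rho_{13}|,|\rho_{23}|\leq t<1$, the general term is therefore
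bounded by a constant times $(i+j+k+1)^{3}t^{i+j+k}$, which is summable.

ii) Integrate $f_{3D}$ over $x_{3}$ term by term. By (\ref{ort}) only the terms
with $i=k=0$ survive, and we are left with
\[
f_{N}(x_{1})f_{N}(x_{2})\sum_{j\geq0}\frac{\rho_{12}^{j}}{[j]_{q}!}
H_{j}(x_{1})H_{j}(x_{2}).
\]
Since $H_{0}=1$ and $H_{1}(x)=x$, relation (\ref{ort}) shows that the integrals
of this function against $1$, $x_{1}^{2}$ and $x_{1}x_{2}$ are $1$, $1$ and
$\rho_{12}$. The other moments follow by permuting the indices.
\end{proof}

\section{Main results}\label{main}

Theorem 1 of \cite{SzKS} is printed with no quantifier on $\rho_{13}$ and
$\rho_{23}$. It cannot hold for all of them, since $K=1$ when
$\rho_{13}=\rho_{23}=\rho_{12}=0$. As the abstract and the proof in \cite{SzKS}
make clear, the assertion is that they can be suitably chosen. We prove this
for every $q$, and Theorem \ref{sharp} below lists all the choices that work.

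\begin{theorem}[Szab\l owski]\label{neg}
For every $q\in(-1,1)$ there is a positive definite $\boldsymbol{\rho}$ with
$\rho_{12}=q\rho_{13}\rho_{23}$ such that $f_{3D}$ is negative on a compact
subset of $S(q)^{3}$ of positive Lebesgue measure.
\end{theorem}

\begin{proof}
Take $\rho_{13}=\rho_{23}=r\in(0,1)$ and $\rho_{12}=qr^{2}$. By Lemma
\ref{lem} ii),
\[
\int_{S(q)^{3}}(x_{1}+x_{2}-2rx_{3})^{2}f_{3D}\,d\mathbf{x}
=2+4r^{2}+2qr^{2}-8r^{2}=2\bigl(1-(2-q)r^{2}\bigr).
\]
This vanishes at $r_{0}=(2-q)^{-1/2}<1$. If $f_{3D}$ were nonnegative for
$r=r_{0}$, it would vanish almost everywhere off the plane
$x_{1}+x_{2}=2r_{0}x_{3}$. That is impossible, because its integral is $1$.
Hence for $r=r_{0}$ we have $K<0$ at some point of $S(q)^{3}$.

By Lemma \ref{lem} i), $K$ stays negative near this point for all $r<r_{0}$
close to $r_{0}$. Thus $f_{3D}<0$ on a closed ball in the interior of
$S(q)^{3}$. Finally, $r<r_{0}$ means that $1-r^{2}>(1-q)r^{2}$, so
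$\Delta=(1-r^{2})^{2}-(1-q)^{2}r^{4}>0$.
\end{proof}

The proof never used the fact that the factor in $\rho_{12}=qr^{2}$ equals the
base of the polynomials. Replacing this factor by $\lambda$, and $r_{0}$ by
$(2-\lambda)^{-1/2}$, we obtain the following.

\begin{corollary}\label{cor}
For all $q,\lambda\in(-1,1)$, Theorem \ref{neg} remains true with the relation
$\rho_{12}=\lambda\rho_{13}\rho_{23}$.
\end{corollary}

The choice $\lambda=q^{k}$ answers Open Problem 3 of \cite{SzKS}: negative
values occur for every $k>1$. The choice $\lambda=0$ proves the existence of
negative values for $\rho_{12}=0$, which was suggested on numerical grounds in
Open Problem 4 there.

We now return to $\lambda=q$ and give the exact range of parameters.

\begin{theorem}\label{sharp}
Let $q,\rho_{13},\rho_{23}\in(-1,1)$ and $\rho_{12}=q\rho_{13}\rho_{23}$. If
\begin{equation}
(1-|\rho_{13}|)(1-|\rho_{23}|)<4|\rho_{13}\rho_{23}|, \label{crit}
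\end{equation}
then $f_{3D}$ is negative on a set of positive Lebesgue measure. Otherwise
$f_{3D}$ is a probability density.
\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\begin{remark}
For $|\rho_{13}|=|\rho_{23}|=r$ condition (\ref{crit}) reads $r>1/3$. This
covers the example $r^{2}=0.6$ of \cite{SzKS}. It also shows that $r=1/2$
serves for all $q$ at once, because then $\Delta=(9-(1-q)^{2})/16>0$.
\end{remark}

\section{Open problems}\label{open}

\begin{enumerate}
\item Which condition replaces (\ref{crit}) when
$\rho_{12}=q^{k}\rho_{13}\rho_{23}$ with $k>1$? Corollary \ref{cor} gives
negativity only near the surface $\Delta=0$.

\item For which positive definite matrices $\boldsymbol{\rho}$ is $f_{3D}$
nonnegative for all $q$ sufficiently close to $1$?
\end{enumerate}

\section{Proofs}\label{proofs}

Nothing in this section is needed for Theorem \ref{neg}. We use two more
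textbook formulae. Put $u_{n}=H_{n}/[n]_{q}!$ and $u_{-1}=0$. Rogers'
linearization formula \cite[Theorem 13.1.5]{Ismail} states that
\begin{equation}
u_{m}u_{n}=\sum_{j=0}^{\min(m,n)}
\frac{H_{m+n-2j}}{[j]_{q}!\,[m-j]_{q}!\,[n-j]_{q}!}. \label{lin}
\end{equation}
The Poisson--Mehler formula \cite[(13.1.24)]{Ismail} states that for
$a\in(-1,1)$, $x=L\cos\theta$ and $z=L\cos\varphi$,
\begin{equation}
M_{a}(x,z):=\sum_{n\geq0}a^{n}H_{n}(x)u_{n}(z)
=\frac{(a^{2})_{\infty}}
{\bigl|(ae^{i(\theta+\varphi)})_{\infty}
(ae^{i(\theta-\varphi)})_{\infty}\bigr|^{2}}. \label{PM}
\end{equation}
From (\ref{PM}) we need only that $M_{a}>0$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $a=\rho_{13}$, $b=\rho_{23}$ and
$N_{a}(x,z)=\sum_{n\geq0}a^{n}H_{n+1}(x)u_{n}(z)$. All series below converge
absolutely, by the bound on $H_{n}$ in the proof of Lemma \ref{lem}. Applying
(\ref{rec}) in $x$ and then in $z$ gives
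\[
xM_{a}(x,z)=N_{a}(x,z)+aN_{a}(z,x),\qquad
zM_{a}(x,z)=N_{a}(z,x)+aN_{a}(x,z).
\]
Eliminating $N_{a}(z,x)$ we get
\begin{equation}
N_{a}(x,z)=\frac{x-az}{1-a^{2}}\,M_{a}(x,z). \label{N}
\end{equation}

Next put $\rho_{12}=qab$, $m=i+j$ and $n=j+k$ in (\ref{K}):
\[
K=\sum_{m,n\geq0}a^{m}b^{n}H_{m}(x_{1})H_{n}(x_{2})
\sum_{j=0}^{\min(m,n)}
\frac{q^{j}H_{m+n-2j}(x_{3})}{[j]_{q}!\,[m-j]_{q}!\,[n-j]_{q}!}.
\]
Since $q^{j}=1-(1-q)[j]_{q}$, formula (\ref{lin}) for the pairs $(m,n)$ and
$(m-1,n-1)$ shows that the inner sum equals
\[
u_{m}(x_{3})u_{n}(x_{3})-(1-q)u_{m-1}(x_{3})u_{n-1}(x_{3}).
\]
Therefore
\[
K=M_{a}(x_{1},x_{3})M_{b}(x_{2},x_{3})
-(1-q)ab\,N_{a}(x_{1},x_{3})N_{b}(x_{2},x_{3}),
\]
and (\ref{N}) turns this into
\begin{equation}
K=M_{a}(x_{1},x_{3})M_{b}(x_{2},x_{3})
\left(1-\frac{(1-q)ab(x_{1}-ax_{3})(x_{2}-bx_{3})}{(1-a^{2})(1-b^{2})}\right).
\label{fact}
\end{equation}

So $K$ has the sign of the last factor. On $S(q)^{3}$ we have
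\[
|a(x_{1}-ax_{3})|\leq L|a|(1+|a|),\qquad |b(x_{2}-bx_{3})|\leq L|b|(1+|b|).
\]
At the point $(L\operatorname{sgn}a,\,L\operatorname{sgn}b,\,-L)$ both
$a(x_{1}-ax_{3})$ and $b(x_{2}-bx_{3})$ are equal to these bounds. As
$(1-q)L^{2}=4$, the minimum of the last factor of (\ref{fact}) is
\[
1-\frac{4|ab|}{(1-|a|)(1-|b|)}.
\]
If (\ref{crit}) holds, this minimum is negative, and by continuity $f_{3D}<0$
on a ball in the interior of $S(q)^{3}$. Otherwise $f_{3D}\geq0$, and its
integral is $1$ by Lemma \ref{lem} ii).
\end{proof}

\begin{remark}
The identities (\ref{N}) and (\ref{fact}) are not new. The former is the first
nontrivial case of the shifted Poisson--Mehler formula of Carlitz
\cite{Carlitz} and Szab\l owski \cite{SzAW}. The latter was obtained in
\cite{SzKS} as a special case of the Al-Salam--Chihara expansion, which the
derivation above avoids.
\end{remark}

\end{document}
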